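\documentclass{LMCS}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\fl}{\to}
\newcommand{\dfl}{\Rightarrow}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\der}{\twoheadleftarrow}
\newcommand{\dr}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vg}{\mathsf{g}}
\newcommand{\la}{\lambda^{\va}}
\newcommand{\lb}{\lambda^{\vb}}
\newcommand{\lc}{\lambda^{\vc}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Up}{\operatorname{up}}
\newcommand{\Dn}{\operatorname{down}}

\begin{document}

\title{The Church--Rosser theorem is not elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
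We study the size of Church--Rosser diagrams in the $\lambda$-calculus. Two reductions from the same term can always be joined, but the known bounds on the joining reductions are towers of exponentials, and Ketema and Simonsen left open whether an elementary bound exists. We prove that there is none. For that, we split the evaluation of a typed term into structure steps, which perform the duplications, and linear computation steps. Each family of steps, taken alone, is short, while a monotone interpretation shows that their combination produces a term of non-elementary size. We determine the height of the tower up to an additive constant, in terms of the length of the shorter reduction. In particular, the Church--Rosser theorem is not provable in elementary arithmetic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The cost of confluence}
Alonzo Church and Barkley Rosser proved that every \emph{peak} $P\der M\red Q$ of $\beta$-reductions can be closed by a \emph{valley} $P\red R\der Q$~\cite{CR36}. The valley may have to be longer than the peak, because each side can duplicate the redexes that the other one contracts. For example, with $\Delta=\lambda x.xx$ and $I=\lambda x.x$, the peak
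$$
(Iy)(Iy) \:\leftarrow\: \Delta(Iy) \:\fl\: \Delta y
$$
is closed at $yy$, by two steps on the left and one on the right. We ask how long the shortest valley can be, given the size of $M$ and the lengths of the two sides of the peak.

Jeroen Ketema and Jakob Grue Simonsen made a systematic study of this question~\cite{KS10,KS13}. For orthogonal first-order rewriting systems, they showed that peaks have valleys of exponential length. For the $\lambda$-calculus, they obtained a bound in the fourth level of the Grzegorczyk hierarchy, that is, a tower of exponentials of unbounded height. They left open whether it can be lowered to the third level, made of the elementary functions. Ken-etsu Fujita later gave bounds for conversions, again in the fourth level~\cite{Fuj17,Fuj18}. By contrast, Hongwei Xi has shown that the standardisation theorem has an elementary bound~\cite{Xi99}. We know of no earlier non-elementary lower bound for confluence.

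Towers are familiar in the simply typed $\lambda$-calculus, from the work of Richard Statman~\cite{Sta79}, Helmut Schwichtenberg~\cite{Sch82} and Arnold Beckmann~\cite{Bec01}. Those results provide terms that are very far from their normal form. They do not answer the question, since two reducts of such a term may well meet long before the normal form is reached.

Here we prove that the tower is necessary and we compute its height. Let $v(s,n)$ be the valley length required by peaks whose top has size at most $s$ and whose sides have lengths at most $s$ and $n$. Writing $\exp_k$ for the $k$-fold exponential, Theorem~\ref{Theorem:Main} states that
$$
\exp_{n-5}(s) \:\leq\: v(s,n) \:\leq\: \exp_{n+3}(s)
\qquad\text{for } n\geq 5 \text{ and } s\geq 100\,n^2.
$$
Thus every additional step on the shorter side costs one exponential. The height remains linear when the top and both sides have size $O(n)$. The lower bound holds for simply typed terms that erase nothing, even if $\eta$-steps are allowed in the valley.

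\subsection*{Structure steps and computation steps}
Our method resembles the analysis of first-order programs by Guillaume Bonfante and Yves Guiraud~\cite{BG09}, whose terminology we use. They make duplication an explicit operation, so that the rules of a program become linear. An evaluation then consists of \emph{computation} steps and of \emph{structure} steps, which move and copy data. They measure it with two interpretations: monotone \emph{currents} estimate the size of values, and an additive \emph{heat} counts steps. In their setting, this yields polynomial bounds.

We make a similar separation in a higher-order application $A\,B$, and we give one family of steps to each side of a peak. For that, we surround $A$ and $B$ with $\eta$-expansions, which we call interfaces. On the left side, each term absorbs its interface. These are the structure steps: all the copying takes place there, and they are counted by a heat. On the right side, the two interfaces cancel each other. These are the computation steps: they are linear, and their number is the order of the type of~$A$. The abstractions that survive on the two sides carry different marks. Hence a common reduct contains no abstraction at all, and it must be the normal form. Currents then show that this normal form is huge.

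Two ideas are borrowed. Andrea Asperti and Harry Mairson used $\eta$-expansion to normalise typed terms with few parallel steps, in their proof that the cost of optimal reduction is not elementary~\cite{AM01}. This is the closest earlier argument and it inspired our interfaces, although each of their parallel steps may stand for a non-elementary number of ordinary ones. At higher types, our currents are monotone functionals, in the manner of Robin Gandy~\cite{Gan80}, and we move between types with the projection pairs of Dana Scott~\cite{Sco72}. These let us replace Church numerals, whose types have exponential size, by numerals whose types have linear size. This is what makes the height of the tower optimal.

The first section defines the valley function and recalls the upper bound. The second one introduces the interpretations and the numerals. The third one builds the peaks and proves the main results.

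\subsection*{General notations}
We put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. For natural numbers $x$ and $y$, an induction on $k$ gives
\begin{equation}\label{Equation:Exp}
\exp_k(x+y)\geq\exp_k(x)+y
\qquad\text{and}\qquad
\exp_{k+1}(x+y)\geq 2^y\exp_{k+1}(x).
\end{equation}
Every elementary function is bounded by some $\exp_k$ applied to the sum of its arguments. Logarithms are in base~$2$. Maps into an ordered set are compared pointwise. Terms are considered up to the renaming of bound variables, and substitution avoids capture. We refer to~\cite{Bar84} for the basic theory of the $\lambda$-calculus.

\section{Peaks and valleys}
\label{Section:Valleys}

\subsection{Terms and reductions}

\begin{defi}
The \emph{size} and the \emph{height} of a $\lambda$-term are defined by:
\begin{align*}
\abs{x}&=1, & \abs{\lambda x.t}&=1+\abs{t}, & \abs{t\,u}&=1+\abs{t}+\abs{u}, \\
\hgt(x)&=1, & \hgt(\lambda x.t)&=1+\hgt(t), & \hgt(t\,u)&=1+\max\{\hgt(t),\hgt(u)\}.
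\end{align*}
A \emph{$\beta$-step}, denoted by $\fl$, replaces one subterm $(\lambda x.t)\,u$ by $t[x:=u]$. An \emph{$\eta$-step} replaces one subterm $\lambda x.t\,x$ by $t$, provided $x$ is not free in $t$. A \emph{reduction}, denoted by $\red$, is a finite sequence of $\beta$-steps, and its \emph{length} is their number. We speak of a \emph{$\beta\eta$-reduction} when both kinds of steps are allowed.
\end{defi}

\begin{lem}\label{Lemma:Growth}
If $M'$ is obtained from $M$ by a $\beta$-step or an $\eta$-step, then $\abs{M'}\leq\abs{M}^2$ and $\hgt(M')\leq 2\hgt(M)$ hold.
\end{lem}

\proof
An $\eta$-step increases neither quantity. For a $\beta$-step, one uses the inequalities $\abs{t[x:=u]}\leq\abs{t}\cdot\abs{u}$ and $\hgt(t[x:=u])\leq\hgt(t)+\hgt(u)$. The first one gives the bound on the size. If the redex lies at depth $d$ in $M$, then $t$ and $u$ have height at most $\hgt(M)-d$, so that the second one gives the bound on the height.
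\qed

\subsection{The valley function}

\begin{defi}
A \emph{peak} is a pair of reductions $P\der M\red Q$, called its left and right \emph{sides}; the term $M$ is its \emph{top}. A \emph{valley} for it is a pair of reductions $P\red R\der Q$. The \emph{length} of the valley is the greater of their two lengths.

For $n\leq s$, we denote by $v(s,n)$ the least number $\ell$ with the following property: every peak whose top has size at most $s$, whose left side has length at most $s$ and whose right side has length at most $n$ admits a valley of length at most~$\ell$.
\end{defi}

\begin{rem}
The function of Ketema and Simonsen takes as arguments a bound on the size of the top and a common bound on the lengths of the two sides. Its value at $(s,s)$ is~$v(s,s)$.
\end{rem}

\subsection{An upper bound}

The following argument is the usual tiling by parallel steps, and a bound of this kind is already in~\cite{KS10,KS13}. We include it because we need the height of the tower.

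\begin{prop}\label{Proposition:Upper}
For $s\geq 4$ and $n\leq s$, one has $v(s,n)\leq\exp_{n+3}(s)$.
\end{prop}

\proof
Parallel reduction is the least relation $\dfl$ such that $x\dfl x$ holds and such that $t\dfl t'$ and $u\dfl u'$ imply
$$
\lambda x.t\dfl\lambda x.t', \qquad t\,u\dfl t'\,u', \qquad (\lambda x.t)\,u\dfl t'[x:=u'].
$$
It contains $\fl$ and has the diamond property: if $t\dfl t_1$ and $t\dfl t_2$, then some $t_3$ satisfies $t_1\dfl t_3$ and $t_2\dfl t_3$~\cite{Tak95}. An induction on the definition shows that $t\dfl t'$ implies $\abs{t'}\leq 2^{\abs{t}}$, and that $t$ then reduces to $t'$ in at most $\abs{t}$ steps. In the last case of this induction, one reduces $t$ and $u$ before contracting the outer redex.

Let us consider a peak as in the definition of $v(s,n)$, with sides of lengths $m\leq s$ and $n'\leq n$. We denote by $R_{i,0}$ the terms of the left side and by $R_{0,j}$ those of the right side. The diamond property completes them into a grid, with $R_{i,j}\dfl R_{i+1,j}$ and $R_{i,j}\dfl R_{i,j+1}$. Lemma~\ref{Lemma:Growth} gives $\abs{R_{i,0}}\leq s^{2^s}\leq\exp_2(2s)$. Hence every term of the grid has size at most $\exp_{n+2}(2s)$. Both $R_{m,0}$ and $R_{0,n'}$ reach $R_{m,n'}$ by at most $s$ parallel steps. By~\eqref{Equation:Exp}, this yields a valley of length at most
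$$
s\cdot\exp_{n+2}(2s) \:\leq\: \exp_{n+2}(3s) \:\leq\: \exp_{n+3}(s). \eqno{\qEd}
$$

\section{Interpretations of typed terms}
\label{Section:Interpretations}

The goal of this section is to build two small normal terms whose application has a very high normal form.

\subsection{Long terms and their heat}

We use simple types over one base type $o$, and mainly the following ones:
$$
T_0=o, \qquad T_{i+1}=T_i\fl o.
$$
We fix four \emph{reserved} variables, which are never bound:
$$
\va,\vb:o\fl o, \qquad \vg:o\fl o\fl o, \qquad \ve:o.
$$
All the other variables are \emph{ordinary}. The variables $\va$ and $\vb$ are called \emph{marks}. If $\vc$ is a mark, we denote the other one by $\bar\vc$, and we abbreviate $\lambda x.\,\vc\,t$ to $\lc x.\,t$.

\begin{defi}
\emph{Long terms} are defined by induction, with $x$ ranging over ordinary variables:
\begin{enumerate}[$\bullet$]
\item The variable $\ve$ and every variable $x:T_0$ are long of type $T_0$.
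\item If $t$ and $u$ are long of type $T_0$, then so is $\vg\,t\,u$.
\item If $x:T_{i+1}$ and $t$ is long of type $T_i$, then $x\,t$ is long of type $T_0$.
\item If $x:T_i$ and $t$ is long of type $T_0$, then $\la x.\,t$ is long of type $T_{i+1}$.
\end{enumerate}
The \emph{heat} of a long term is given by:
$$
\dr\ve=\dr x=0, \qquad \dr(\vg\,t\,u)=\dr t+\dr u, \qquad \dr(x\,t)=\dr(\la x.\,t)=1+\dr t.
$$
A term is \emph{closed} when all its free variables are reserved.
\end{defi}

\begin{exa}\label{Example:Running}
The terms $A=\la f.\,f\,(f\,\ve)$ and $B=\la x.\,\vg\,x\,x$ are closed and long, of types $T_2$ and $T_1$. Their heats are $3$ and $1$.
\end{exa}

\subsection{Currents}

\begin{defi}
We interpret $o$ as the ordered set $\Nb$, and $\sigma\fl\tau$ as the ordered set of monotone maps between the interpretations of $\sigma$ and $\tau$. We denote by $D_i$ the interpretation of $T_i$. It has a least element $0$ and binary joins $\vee$, computed pointwise.

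The \emph{current} $\phi(t)$ of a typed term is its usual denotation in this model, where $\va$ and $\vb$ are the successor map, $\vg$ is the maximum and $\ve$ is~$0$. It is a monotone function of the values given to the free ordinary variables of $t$. We use the same letter for such a variable and for its value.
\end{defi}

\noindent Ordered sets and monotone maps form a cartesian closed category. Hence $\beta$-steps and $\eta$-steps, which preserve types, also preserve currents.

\begin{exa}
In Example~\ref{Example:Running}, one has $\phi(A)(f)=1+f(f(0))$ and $\phi(B)(x)=1+x$, so that $\phi(A\,B)=3$. This is the greatest number of marks met when descending through the arguments of the normal form $\va\,(\va\,(\vg\,t\,t))$ of $A\,B$, where $t=\va\,(\vg\,\ve\,\ve)$.
\end{exa}

\begin{lem}\label{Lemma:CurrentHeight}
If $R$ is a closed term of type $o$ without abstraction, then $\phi(R)\leq\hgt(R)$.
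\end{lem}

\proof
Such a term is $\ve$, $\va\,t$, $\vb\,t$ or $\vg\,t\,u$, where $t$ and $u$ are of the same kind. One concludes by induction.
\qed

\subsection{Shifts}

\begin{defi}
The \emph{shifts} $\up:D_i\fl D_{i+1}$ and $\dn:D_{i+1}\fl D_i$ are defined by induction on~$i$. For $i=0$, the map $\up x$ is constant with value $x$, and $\dn z=z(0)$. For $i\geq 1$, one puts:
$$
(\up x)(y)=x(\dn y) \qquad\text{and}\qquad (\dn z)(y)=z(\up y).
$$
\end{defi}

\begin{lem}\label{Lemma:Shifts}
The shifts are monotone and satisfy
$$
\dn\up x=x, \qquad \up\dn z\leq z, \qquad \up(x\vee x')=\up x\vee\up x'.
$$
\end{lem}

\proof
Monotonicity and the last equality follow from the definition. The other two relations are clear for $i=0$. For $i\geq 1$, the induction hypothesis gives $(\dn\up x)(y)=x(\dn\up y)=x(y)$ and $(\up\dn z)(y)=z(\up\dn y)\leq z(y)$.
\qed

\begin{defi}\label{Definition:ShiftTerms}
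For ordinary variables $x:T_i$ and $z:T_{i+1}$, we define long terms $\Up_i(x)$ of type $T_{i+1}$ and $\Dn_i(z)$ of type $T_i$ by:
\begin{align*}
\Up_0(x)&=\la y.\,\vg\,x\,y, & \Up_{i+1}(x)&=\la y.\,x\,\Dn_i(y), \\
\Dn_0(z)&=z\,\ve, & \Dn_{i+1}(z)&=\la y.\,z\,\Up_i(y).
\end{align*}
\end{defi}

\noindent By induction on $i$, both terms have heat $2i+1$, and their currents satisfy
\begin{equation}\label{Equation:ShiftTerms}
\phi(\Up_i(x))\geq\up x \qquad\text{and}\qquad \phi(\Dn_i(z))\geq\dn z.
\end{equation}

\subsection{Iterators}

An element of $D_{j+1}$ takes only one argument. Since we are looking for lower bounds, we can pass it two arguments by taking their join.

\begin{defi}
For $j\geq 1$, the \emph{product} of $f\in D_{j+1}$ and $y\in D_j$ is the element $f\cdot y$ of $D_j$ given, for $r\in D_{j-1}$, by
$$
(f\cdot y)(r)=f(y\vee\up r).
$$
It is monotone in $f$ and in $y$. We put $f^0\cdot y=y$ and $f^{N+1}\cdot y=f\cdot(f^N\cdot y)$. An element $x$ of $D_{j+2}$ is an \emph{$N$-iterator} when, for all $f\in D_{j+1}$ and $y\in D_j$, one has
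$$
(x\cdot f)\cdot y \:\geq\: f^N\cdot y.
$$
\end{defi}

\noindent Unfolding the two products, this means that, for all $f$, $y$ and $r\in D_{j-1}$:
\begin{equation}\label{Equation:Iterator}
x\big(f\vee\up(y\vee\up r)\big) \:\geq\: (f^N\cdot y)(r).
\end{equation}

\begin{lem}\label{Lemma:Iterators}
Let $j\geq 1$ and let $x\in D_{j+3}$ be an $N$-iterator.
\begin{enumerate}[(1)]
\item If $z\in D_{j+2}$ is a $2$-iterator, then $x\cdot z$ is a $2^N$-iterator.
\item The element $\dn x$ is an $N$-iterator.
\end{enumerate}
\end{lem}

\proof
We fix $f\in D_{j+1}$. For the first point, we put $f_i=z^i\cdot f$. Since $z$ is a $2$-iterator, one has $f_{i+1}\cdot y\geq f_i\cdot(f_i\cdot y)$ for every $y\in D_j$. By induction on $i$, this gives $f_i\cdot y\geq f^{2^i}\cdot y$ for every $y$. Since $x$ is an $N$-iterator, one has $(x\cdot z)\cdot f\geq f_N$, and the result follows.

For the second point, Lemma~\ref{Lemma:Shifts} gives, for all $y,y'\in D_j$:
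$$
(\up f\cdot\up y)(y') \: = \: f(y\vee y') \:\geq\: f(y\vee\up\dn y') \: = \: \big(\up(f\cdot y)\big)(y').
$$
By induction, one gets $(\up f)^N\cdot\up y\geq\up(f^N\cdot y)$. Then, applying~\eqref{Equation:Iterator} to $x$, one computes:
\begin{align*}
(\dn x)\big(f\vee\up(y\vee\up r)\big)
\:&=\: x\big(\up f\vee\up(\up y\vee\up\up r)\big) \\
&\geq\: \big((\up f)^N\cdot\up y\big)(\up r) \\
&\geq\: \big(\up(f^N\cdot y)\big)(\up r) \: = \: (f^N\cdot y)(r).
\end{align*}
This is~\eqref{Equation:Iterator} for $\dn x$.
\qed

\noindent The second point says that one iterator contains iterators for all the lower levels. As a consequence, a single application builds a whole tower.

\begin{prop}\label{Proposition:Tower}
Let $k\geq 4$, let $x\in D_k$ be an $N$-iterator and let $z\in D_{k-1}$ be a $2$-iterator such that $z(p)\geq 1+p(0)$ holds for every $p\in D_{k-2}$. Then $x(z)\geq\exp_{k-3}(N)$.
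\end{prop}

\proof
We define $z_j\in D_j$ by $z_{k-1}=z$ and $z_j=\dn z_{j+1}$, for $0\leq j\leq k-2$. We define $x_j\in D_j$ by $x_k=x$ and $x_j=x_{j+1}\cdot z_j$, for $1\leq j\leq k-1$. Since $\up z_{j-1}\leq z_j$, one has
$$
x_j(z_{j-1}) \: = \: x_{j+1}(z_j\vee\up z_{j-1}) \: = \: x_{j+1}(z_j).
$$
Hence $x(z)=x_1(z_0)$. By Lemma~\ref{Lemma:Iterators} and descending induction, for $3\leq j\leq k-1$, the element $z_j$ is a $2$-iterator and $x_j$ is an $\exp_{k-j}(N)$-iterator. Putting $E=\exp_{k-3}(N)$, one gets
$$
x(z) \: = \: \big((x_3\cdot z_2)\cdot z_1\big)(z_0) \:\geq\: (z_2^{E}\cdot z_1)(z_0).
$$
Next, $z_j(p)\geq 1+p(0)$ holds for $2\leq j\leq k-1$ and $p\in D_{j-1}$. Indeed, this is assumed for $j=k-1$, and it descends because $z_j(p)=z_{j+1}(\up p)\geq 1+p(\dn 0)\geq 1+p(0)$. It follows that $(z_2\cdot y)(r)\geq 1+y(0)$ for all $y\in D_1$ and $r\in\Nb$. By induction on $i$, all the values of $z_2^i\cdot z_1$ are at least $i$. One concludes by taking $i=E$.
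\qed

\subsection{Numerals}

\begin{defi}
Let $k\geq 4$, and let $p:T_{k-1}$ and $q,r:T_{k-3}$ be ordinary variables. We define long terms $Z_i$ of type $T_{k-2}$, whose only free ordinary variable is $p$. We start from $Z_1=\Dn_{k-2}(p)$. If $Z_i$ is written $\la q.\,u$, we put
$$
Z_{i+1} \: = \: \la r.\,p\,\big(\la q.\,\vg\,u\,(r\,\Dn_{k-4}(q))\big).
$$
For $N\geq 1$, the \emph{numeral} $\overline{N}_k$ is the closed long term $\la p.\,p\,Z_N$, of type $T_k$.
\end{defi}

\begin{exa}\label{Example:Two}
One has
$$
\overline{2}_k \: = \: \la p.\,p\,\Big(\la r.\,p\,\big(\la q.\,\vg\,(p\,\Up_{k-3}(q))\,(r\,\Dn_{k-4}(q))\big)\Big).
$$
\end{exa}

\begin{lem}\label{Lemma:NumeralSize}
One has $\dr\overline{N}_k\leq 2Nk$ and $\abs{\overline{N}_k}\leq 7\,\dr\overline{N}_k+1$. Moreover, every abstraction of $\overline{N}_k$ binds at least one occurrence of its variable.
\end{lem}

\proof
One has $\dr Z_1=2k-3$ and $\dr Z_{i+1}=\dr Z_i+3+(2k-7)$. Hence $\dr\overline{N}_k$ is equal to $2k-1+(N-1)(2k-4)$.

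In a long term, each constructor $\la x$ contributes $3$ to the size, each constructor $x\,t$ contributes $2$, each constructor $\vg\,t\,u$ contributes $3$ and each leaf of type $T_0$ contributes~$1$. There is one more leaf than there are occurrences of $\vg$. In a numeral, every $\vg\,t\,u$ comes directly after some $\la x$, so there are no more occurrences of $\vg$ than abstractions. This gives the second bound. The last claim is read off the definitions.
\qed

\begin{prop}\label{Proposition:Numerals}
The current $x=\phi(\overline{N}_k)$ is an $N$-iterator, and $x(p)\geq 1+p(0)$ holds for every $p\in D_{k-1}$.
\end{prop}

\proof
We fix $p\in D_{k-1}$ and we denote by $z_i$ the current of $Z_i$ for this value. One has $x(p)=1+p(z_N)$, which proves the second claim.

By~\eqref{Equation:ShiftTerms}, one has $z_1\geq\dn p$. For the same reason, the argument of $p$ in the definition of $Z_{i+1}$ has a current greater than or equal to $z_i\vee\up r$. Hence $z_{i+1}\geq p\cdot z_i$. Since $(p\cdot z_i)(r)\geq p(\up r)=(\dn p)(r)$, we also get $z_i\geq\dn p$ for every $i$.

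Now we check~\eqref{Equation:Iterator}, taking $p=f\vee\up(y\vee\up r)$. Then $p\geq f$ and $\dn p\geq y\vee\up r$ hold. It follows that $z_N\geq\up r$ and, by induction on $i$, that $z_i\geq f^{i-1}\cdot y$. Therefore
$$
x(p) \:\geq\: f\big((f^{N-1}\cdot y)\vee\up r\big) \: = \: (f^N\cdot y)(r). \eqno{\qEd}
$$

\section{Complexity of confluence}
\label{Section:Complexity}

We now turn any application of closed long terms into a short peak that can only be closed at the normal form. Then we apply this construction to numerals.

\subsection{Marked terms}

\begin{defi}
Let $\vc$ be a mark. A term is \emph{$\vc$-marked} when all its abstractions have the form $\lambda x.\,\vc\,t$.
\end{defi}

\noindent Long terms are $\va$-marked. Marks may also occur at other places of a term, and the definition puts no condition on those occurrences.

\begin{lem}\label{Lemma:Marks}
If $P$ is $\vb$-marked and $Q$ is $\va$-marked, then a common $\beta\eta$-reduct of $P$ and $Q$ contains no abstraction.
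\end{lem}

\proof
We check that a step preserves the property of being $\vc$-marked. Subterms of a $\vc$-marked term are $\vc$-marked. Substituting a $\vc$-marked term for an ordinary variable in a $\vc$-marked term gives a $\vc$-marked term. Thus the contractum of a redex is $\vc$-marked. If the redex lies in the body $\vc\,t$ of some abstraction, then it lies in $t$, because neither $\vc$ nor $\vc\,t$ is a redex. So this abstraction keeps its form.

Hence a common reduct is both $\va$-marked and $\vb$-marked. No abstraction can have both forms.
\qed

\subsection{Interfaces}

\begin{defi}\label{Definition:Interface}
Let $t$ be a term of type $T_i$ and let $\vc$ be a mark. The \emph{interface} $[t]^{\vc}_i$ is the term of type $T_i$ defined as follows, where $y$ is a fresh variable:
$$
[t]^{\vc}_0=t, \qquad [t]^{\vc}_{i+1}=\lc y.\,t\,[y]^{\bar\vc}_i.
$$
\end{defi}

\noindent This is an $\eta$-expansion of $t$ in which the two marks alternate. It commutes with substitution in $t$. By induction on $i$, one gets:
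\begin{equation}\label{Equation:Interface}
\abs{[t]^{\vc}_i}=\abs{t}+5i \qquad\text{and}\qquad \phi([t]^{\vc}_i)\geq\phi(t).
\end{equation}

\noindent The structure steps contract the abstractions marked by $\va$. They send a copy of the interface of each variable to each of its occurrences, and the heat counts them.

\begin{lem}[Structure steps]\label{Lemma:Structure}
If $t$ is a closed long term of type $T_i$, then $[t]^{\vb}_i$ reduces to a $\vb$-marked term in $\dr t$ steps.
\end{lem}

\proof
For a long term $t$, not necessarily closed, let $t^{\circ}$ be obtained by replacing each free ordinary variable $x:T_j$ by $[x]^{\va}_j$. We prove that $[t^{\circ}]^{\vb}_i$ reduces to a $\vb$-marked term in $\dr t$ steps, by induction on $t$. In the first three cases, $i=0$ holds, so that this term is $t^{\circ}$.
\begin{enumerate}[$\bullet$]
\item If $t$ is $\ve$ or a variable of type $T_0$, then $t^{\circ}=t$ has no abstraction.
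\item If $t=\vg\,u\,u'$, one applies the induction hypothesis to $u$ and to $u'$.
\item If $t=x\,u$ with $x:T_{j+1}$, one performs the step
$$
t^{\circ} \: = \: \big(\la y.\,x\,[y]^{\vb}_j\big)\,u^{\circ} \:\fl\: \va\,\big(x\,[u^{\circ}]^{\vb}_j\big).
$$
Then one applies the induction hypothesis to $u$.
\item If $t=\la x.\,u$ with $x:T_{i-1}$, one may choose $x$ as the fresh variable of the interface, and one performs the step
$$
[t^{\circ}]^{\vb}_i \: = \: \lb x.\,t^{\circ}\,[x]^{\va}_{i-1} \:\fl\: \lb x.\,\va\,u^{\circ}.
$$
Then one applies the induction hypothesis to $u$. The outer abstraction is marked by~$\vb$.
\end{enumerate}
In each case, the number of steps agrees with the definition of $\dr t$.
\qed

\noindent The computation steps contract the abstractions marked by $\vb$. They are linear, and their number depends on the type only.

\begin{lem}[Computation steps]\label{Lemma:Computation}
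If $t$ is an $\va$-marked term of type $T_i$, then $\big[[t]^{\vb}_i\big]^{\va}_i$ reduces to an $\va$-marked term in $i$ steps.
\end{lem}

\proof
For $i=0$, this term is $t$. For $i+1$, one performs the step
$$
\big[[t]^{\vb}_{i+1}\big]^{\va}_{i+1}
\: = \: \la y.\,\big(\lb z.\,t\,[z]^{\va}_i\big)\,[y]^{\vb}_i
\:\fl\: \la y.\,\vb\,\Big(t\,\big[[y]^{\vb}_i\big]^{\va}_i\Big).
$$
Then one applies the induction hypothesis to the variable $y$.
\qed

\begin{prop}\label{Proposition:Peak}
Let $A$ and $B$ be closed long terms of types $T_k$ and $T_{k-1}$, with $k\geq 1$. The term
$$
M \: = \: [A]^{\vb}_k\;[B]^{\vb}_{k-1}
$$
is the top of a peak $P\der M\red Q$ whose sides have lengths $\dr A+\dr B$ and $k$. The terms $P$ and $Q$ have exactly one common $\beta\eta$-reduct $R$, and it satisfies $\hgt(R)\geq\phi(A\,B)$.
\end{prop}

\proof
On the left side, we apply Lemma~\ref{Lemma:Structure} to $A$ and to $B$. This leads to a $\vb$-marked term $P$ in $\dr A+\dr B$ steps. On the right side, we first contract the outer redex:
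$$
M \:\fl\: \vb\,\Big(A\,\big[[B]^{\vb}_{k-1}\big]^{\va}_{k-1}\Big).
$$
Then Lemma~\ref{Lemma:Computation} leads to an $\va$-marked term $Q$ in $k-1$ further steps.

A common reduct $R$ exists by the Church--Rosser theorem. By Lemma~\ref{Lemma:Marks}, every common $\beta\eta$-reduct has no abstraction. It is therefore the $\beta\eta$-normal form of $M$, which is unique. Finally, $R$ is closed and has type $o$, so that Lemma~\ref{Lemma:CurrentHeight}, the invariance of currents and~\eqref{Equation:Interface} give
$$
\hgt(R) \:\geq\: \phi(R) \: = \: \phi(M) \:\geq\: \phi(A\,B). \eqno{\qEd}
$$

\begin{exa}
For the terms of Example~\ref{Example:Running}, the top of the peak is
$$
M \: = \: \big(\lb f.\,A\,(\la z.\,f\,z)\big)\,\big(\lb x.\,B\,x\big).
$$
Four structure steps and two computation steps respectively lead to
$$
P=\Big(\lb f.\,\va\,\big(\va\,(f\,(\va\,(f\,\ve)))\big)\Big)\,\big(\lb x.\,\va\,(\vg\,x\,x)\big)
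\qquad\text{and}\qquad
Q=\vb\,\big(A\,(\la z.\,\vb\,(B\,z))\big).
$$
Both terms still have the whole application to evaluate. They can only meet at the normal form $\vb\,(\va\,(\va\,(\vb\,(\va\,(\vg\,t\,t)))))$, where $t=\va\,(\vb\,(\va\,(\vg\,\ve\,\ve)))$.
\end{exa}

\subsection{The size of valleys}

\begin{defi}
For $k\geq 5$ and $N\geq 2$, we denote by $M_{k,N}$ the term of Proposition~\ref{Proposition:Peak} for $A=\overline{N}_k$ and $B=\overline{2}_{k-1}$.
\end{defi}

\noindent This term is simply typed. By Lemma~\ref{Lemma:NumeralSize} and Definition~\ref{Definition:Interface}, each of its abstractions uses its variable, so that it belongs to the $\lambda I$-calculus.

\begin{prop}\label{Proposition:Lower}
The term $M_{k,N}$ has size at most $33Nk$. It is the top of a peak whose left side has length at most $4Nk$, whose right side has length $k$, and whose ends have exactly one common $\beta\eta$-reduct $R$. One has
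$$
\hgt(R) \:\geq\: \exp_{k-3}(N),
$$
and every $\beta\eta$-reduction from either end to $R$ has length at least $\exp_{k-4}(N)-5Nk$.
\end{prop}

\proof
We take the peak of Proposition~\ref{Proposition:Peak}. By Lemma~\ref{Lemma:NumeralSize}, its left side has length $\dr A+\dr B\leq 2Nk+4k\leq 4Nk$. The same lemma and~\eqref{Equation:Interface} give
$$
\abs{M_{k,N}} \: = \: 1+\abs{A}+\abs{B}+5(2k-1) \:\leq\: 28Nk+10k \:\leq\: 33Nk.
$$
By Proposition~\ref{Proposition:Numerals}, the currents of $A$ and $B$ satisfy the hypotheses of Proposition~\ref{Proposition:Tower}. Hence $\hgt(R)\geq\phi(A\,B)\geq\exp_{k-3}(N)$.

If one end of the peak reaches $R$ in $\ell$ steps, then $M_{k,N}$ reaches $R$ in at most $\ell+4Nk$ steps. Lemma~\ref{Lemma:Growth} yields
$$
\exp_{k-3}(N) \:\leq\: 2^{\ell+4Nk}\cdot 33Nk.
$$
One concludes by taking logarithms, since $Nk\geq 10$ implies $\log(33Nk)\leq Nk$.
\qed

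\begin{rem}
The bound concerns the height of $R$, and not only its size. Thus sharing equal subterms does not make the common reduct small.
\end{rem}

\noindent The growth does not depend on the tops becoming larger: one untyped term contains all the peaks for $N=2$.

\begin{prop}\label{Proposition:SingleTerm}
There exist a term $S$ and a constant $C$ such that, for every $k\geq 5$, the term $S$ is the top of a peak whose sides have length at most $Ck$ and whose valleys all have length at least $\exp_{k-4}(2)-Ck$.
\end{prop}

\proof
We forget types and we consider the following terms:
$$
U_i=\lambda x.[x]^{\va}_i, \qquad V_i=\lambda x.[x]^{\vb}_i, \qquad X_i=\lambda x.\Up_i(x), \qquad Y_i=\lambda x.\Dn_i(x).
$$
We write $\theta_i$ for the substitution of these terms for four variables $U$, $V$, $X$, $Y$, and we put:
\begin{align*}
U'&=\lambda x.\la y.\,x\,(V\,y), & V'&=\lambda x.\lb y.\,x\,(U\,y), \\
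X'&=\lambda x.\la y.\,x\,(Y\,y), & Y'&=\lambda x.\la y.\,x\,(X\,y).
\end{align*}
By Definitions~\ref{Definition:ShiftTerms} and~\ref{Definition:Interface}, the term $U'\theta_i$ reduces to $U_{i+1}$ in one step, and similarly for the three other ones.

Let us unfold these two definitions in $M_{i+5,2}$, using Example~\ref{Example:Two}, until all indices are equal to $i$. This takes at most five unfoldings for each subterm. It presents $M_{i+5,2}$ as a context that does not depend on $i$, filled with terms of the form $[y]^{\va}_i$, $[y]^{\vb}_i$, $\Up_i(y)$ or $\Dn_i(y)$, where $y$ is a variable. Let $G$ be the same context, filled with $U\,y$, $V\,y$, $X\,y$ or $Y\,y$ instead. Then $G\theta_i$ reduces to $M_{i+5,2}$ in a number of steps that does not depend on $i$. We define
$$
W=\lambda w\,U\,V\,X\,Y.\,\vg\,G\,(w\,w\,U'\,V'\,X'\,Y')
\qquad\text{and}\qquad
S_i=W\,W\,U_i\,V_i\,X_i\,Y_i.
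$$
The term $S_i$ reduces to $\vg\,(G\theta_i)\,S_{i+1}$ in nine steps. Hence $S=S_0$ reduces in $O(k)$ steps to
$$
\vg\,(G\theta_0)\,\Big(\cdots\big(\vg\,(G\theta_{k-6})\,(\vg\,M_{k,2}\,S_{k-4})\big)\cdots\Big),
$$
where the outer occurrences of $\vg$ are absent when $k=5$. We continue with the two sides of the peak of Proposition~\ref{Proposition:Lower}, inside the displayed occurrence of $M_{k,2}$.

Every reduct of a term $\vg\,t\,u$ has the form $\vg\,t'\,u'$, with $t\red t'$ and $u\red u'$. So a valley for the new peak restricts, at that occurrence, to a valley for the peak of $M_{k,2}$. Its length is therefore at least $\exp_{k-4}(2)-10k$.
\qed

\subsection{Confluence and elementary functions}

\begin{thm}\label{Theorem:Main}
For $n\geq 5$ and $s\geq 100\,n^2$, one has
$$
\exp_{n-5}(s) \:\leq\: v(s,n) \:\leq\: \exp_{n+3}(s).
$$
Moreover, $v(66n,n)\geq\exp_{n-4}(2)-10n$ holds for every $n\geq 5$. In particular, no elementary function of the size of the top and of the lengths of the sides bounds the length of shortest valleys. The lower bounds are attained by simply typed $\lambda I$-terms, and they remain valid when $\eta$-steps are allowed in valleys.
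\end{thm}

\proof
The upper bound is Proposition~\ref{Proposition:Upper}. For the first lower bound, we put $N=\lfloor s/(33n)\rfloor$. Then $N\geq 3n\geq 15$ holds, and so does
$$
2s \: < \: 66n(N+1) \:\leq\: 22N(N+1) \:\leq\: 2^N.
$$
The peak of Proposition~\ref{Proposition:Lower} with $k=n$ has a top of size at most $s$, a left side of length at most $s$ and a right side of length $n$. Using~\eqref{Equation:Exp}, one gets:
$$
v(s,n) \:\geq\: \exp_{n-4}(N)-5Nn \:\geq\: \exp_{n-5}(2s)-s \:\geq\: \exp_{n-5}(s).
$$
The second lower bound is the case $N=2$ of the same proposition. For every fixed $c$, it exceeds $\exp_c(198n)$ when $n$ is large enough, and this excludes an elementary bound.
\qed

\noindent A peak is a particular conversion, so that the bounds of Fujita for conversions cannot be made elementary either.

Finally, we consider elementary arithmetic $I\Delta_0+\exp$. We use the theorem of Rohit Parikh~\cite{Par71}, in its standard version for this theory~\cite{HP93}: if the theory proves $\forall x\,\exists y\,\psi(x,y)$, where $\psi$ is a bounded formula in the language with exponentiation, then there is a constant $c$ such that every natural number $x$ has a witness $y\leq\exp_c(x)$. Terms and reductions are coded as binary words in the usual way. The Church--Rosser theorem is then such a sentence, where $\psi(x,y)$ says that, if $x$ codes a peak, then $y$ codes a valley for it.

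\begin{cor}
The Church--Rosser theorem for $\beta$-reduction is not provable in $I\Delta_0+\exp$, even when it is restricted to simply typed terms.
\end{cor}

\proof
By Lemma~\ref{Lemma:Growth}, the terms in the peak of $M_{k,2}$ have size at most $(66k)^{2^{8k}}$. Hence the code of this peak, with or without type annotations, is bounded by an elementary function of $k$. The code of a valley for it contains the common reduct, so it is at least $\exp_{k-3}(2)$. This is incompatible with the conclusion of Parikh's theorem.
\qed

\section*{Future directions}

\subsection*{Balanced peaks}
Theorem~\ref{Theorem:Main} gives the height of the tower up to an additive constant when one side is allowed to be longer than the other. When both sides have length at most $n$ and the top has size $O(n)$, our results place this height between $n/8-O(1)$ and $n+o(n)$. We have not determined the exact factor. In our construction, it is governed by the heat of the smallest iterators.

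\subsection*{Logical strength}
The proof of Proposition~\ref{Proposition:Upper} only needs the totality of iterated exponentiation. We expect the Church--Rosser theorem to be equivalent to this totality over elementary arithmetic. We have not proved it: currents range over infinite sets of functionals, and they would have to be replaced by a syntactic argument that the weak theory can carry out.

\subsection*{Other calculi}
The separation of structure steps from computation steps leads to polynomial bounds for first-order programs, and to towers here. Between these two situations lie the calculi that restrict duplication, such as those derived from light logics, and higher-order rewriting systems of bounded order. Interfaces and marks can be defined in many of them, and one may try to use them to compute their valley functions.

\end{document}
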